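\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\M}{\mathscr M}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\EM}{\mathrm H}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\uB}{\underline B}
\newcommand{\uf}{\underline f}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\rE}{\mathrm E}
\newcommand{\tE}{\widetilde{\mathrm E}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

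\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}

\title{Localizations and completions beyond quotients of the unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a connective homotopy commutative algebra in a presentably symmetric monoidal stable $\infty$-category with a left-complete multiplicative $t$-structure. Mantovani proved that $E$-localization and $E$-nilpotent completion agree on bounded below objects if $\tau_0E$ is obtained from the unit by killing finitely many elements, or by inverting elements. We prove the same conclusion for two larger classes of algebras, defined by Green functors and by algebras over finite-dimensional quasi-excellent rings. In both cases our conditions are sharp. They decide exactly when the conclusion holds in genuine $G$-spectra, for every finite group $G$, and in modules over a connective $\mathbb E_\infty$-ring whose $\pi_0$ is quasi-excellent of finite dimension.
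\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsubsection*{Motivation}
An algebra $E$ in a presentably symmetric monoidal stable $\infty$-category $\M$ gives two approximations of an object $X$. The localization $X_E$ has a universal property, while the nilpotent completion $X^\wedge_E$ is the target of the $E$-based Adams spectral sequence. Suppose that $\M$ has a left-complete multiplicative $t$-structure. We call $E$ \emph{convergent} if the natural map $X_E\to X^\wedge_E$ is an equivalence for every bounded below $X$.

Say that a commutative ring $B$ satisfies \emph{Bousfield's condition} if one of the following holds.
\begin{itemize}
\item $B$ has characteristic $n\geq1$. We then put $c(B)=\Z/n$.
\item $B$ has characteristic $0$, and every prime number invertible in $B/\text{torsion}$ is invertible in $B$. We then put $c(B)=\Z[1/p: p\in B^\times]$.
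\end{itemize}
Bousfield \cite[\S6]{Bou} showed that a connective ring spectrum is convergent if its $\pi_0$ satisfies this condition, and that $X_E$ is then the localization at the Moore spectrum $\Sph c(\pi_0E)$. The main theorems of \cite{Man} carry this over to $\M$. There, elements of the unit $\one$ are maps to $\one$ from \emph{tif} objects, that is, from invertible objects $\Lambda$ such that $\Lambda\wedge-$ is $t$-exact. For finitely many such elements one sets $M(\uf)=C(f_1)\wedge\dots\wedge C(f_r)$, where $C(f)$ is the cofiber of $f$.

\begin{thm}[Mantovani]\label{thm:man}
Let $E$ be a connective homotopy commutative algebra in $\M$. If $\tau_0E$ is $\tau_0M(\uf)$, or is $\tau_0(\one[\cJ^{-1}])$ for a countable set of elements $\cJ$, then $E$ is convergent. In the first case $X_E\simeq X_{M(\uf)}\simeq X^\wedge_{\uf}$ for bounded below $X$.
\end{thm}

Bachmann and {\O}stv{\ae}r \cite[\S2]{BO} showed that for a commutative algebra $E$ with idempotent $\tau_0E$ the completion depends only on $\tau_0E$. They also computed it for quotients by elements whose sources are dualizable, and connective together with their duals. These results leave open which other values of $\tau_0E$ lead to convergence.

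\subsubsection*{Results}
Let $G$ be a finite group and $\uB$ a commutative Green functor for $G$. For $K\leq G$ let $B_K$ be the quotient of $\uB(G/K)$ by the transfers from proper subgroups. It is a ring with an action of $N_G(K)/K$. If $\uB=\underline\pi_0E$ for a connective $G$-spectrum $E$, then $B_K=\pi_0\Phi^KE$.

\begin{defin}\label{def:admissible}
The Green functor $\uB$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] Every $B_K$ satisfies Bousfield's condition.
\item[(A2)] Let $p$ be a prime and let $K\trianglelefteq L\leq G$ be such that $L/K$ is a $p$-group, $B_K/p\neq0$ and $B_L\otimes\Z_{(p)}\neq0$. Then for every elementary abelian subgroup $A\leq L/K$ there is an $A$-invariant ring homomorphism from $B_K$ to a field of characteristic $p$.
\end{itemize}
Let $\cP_L$ be the family of proper subgroups of $L$. The \emph{Moore object} of an admissible $\uB$ is
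\[M(\uB)=\bigvee_{L\leq G}S_L\wedge\Sph c(B_L),\qquad\text{where } S_L=G_+\wedge_L\tE\cP_L .\]
\end{defin}

\begin{thm}[proved in \ref{sub:sufficiency}]\label{thm:A}
Let $\phi:\Sp^G\to\M$ be a symmetric monoidal functor preserving colimits and connective objects, and let $\uB$ be admissible. Let $\uf$ be a finite set and $\cJ$ any set of elements of $\one$. Let $E$ be a connective homotopy algebra in $\M$ with an isomorphism under $\one$
\[\tau_0E\simeq\tau_0\big(\phi(\EM\uB)\wedge M(\uf)\wedge\one[\cJ^{-1}]\big).\]
Then for every bounded below $X$ we have
\[X_M\simeq X_E\simeq X^\wedge_E,\qquad\text{where } M=\phi(M(\uB))\wedge M(\uf)\wedge\one[\cJ^{-1}].\]
\end{thm}

For the trivial group the functor $\phi$ is not an additional datum. Taking also $\uB=\Z$ recovers Theorem \ref{thm:man}, now with quotients and inversions allowed together and with no commutativity assumption on $E$. Admissibility cannot be weakened.

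\begin{thm}[proved in \ref{sub:necessity}]\label{thm:B}
A connective homotopy commutative ring $G$-spectrum $E$ is convergent if and only if $\underline\pi_0E$ is admissible.
\end{thm}

Only normal inclusions occur in (A2). As a result there are convergent algebras whose localization is not a completion of a finite localization; see \ref{ex:nonnormal}.

Our second extension replaces $\Z$ by a Noetherian ring $R$. For a homotopy algebra $B$ in the derived category $\mathscr D(R)$, such as an ordinary $R$-algebra, consider the following condition.
\begin{itemize}
\item[(V)] Let $R\to V$ be a map to a discrete valuation ring with uniformizer $t$, and put $B_V=H_0(B\otimes_RV)$. If $t^n\cdot1\in t^{n+1}B_V$ for some $n$, then either $1\in tB_V$ or $t^m\cdot1=0$ for some $m$.
\end{itemize}
For a commutative ring $B$ this is a valuative criterion. It says that if both points of $\Spec V$ map to the image of $\Spec B$, then $\Spec V\to\Spec R$ lifts to $\Spec B$ after an extension of valuation rings.

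\begin{thm}[proved in \ref{sub:proofC}]\label{thm:C}
Let $R$ be a quasi-excellent ring of finite Krull dimension.
\begin{enumerate}
\item Let $R\to[\one,\one]$ be a ring homomorphism and $B$ an $R$-algebra satisfying \textup{(V)}. Then every connective homotopy algebra $E$ in $\M$ with $\tau_0E\simeq\tau_0\one\otimes_RB$ under $\one$ is convergent.
\item Let $\mathbf R$ be a connective $\mathbb E_\infty$-ring with $\pi_0\mathbf R=R$. A bounded below homotopy algebra $E$ in $\Mod_{\mathbf R}$ is convergent if and only if $B=R\otimes_{\mathbf R}E$ satisfies \textup{(V)}.
\end{enumerate}
In both cases, when \textup{(V)} holds, $X_E\simeq X^\wedge_E\simeq(U_W\wedge X)^\wedge_I$ for bounded below $X$. Here $I=\ker(R\to H_0B)$, the set $W$ consists of the generizations of points of the support of $B$, and $U_W$ is the localization of $\one$ at $W$ defined in \ref{ssub:UW}.
\end{thm}

The sufficient conditions hold in every $\M$. Their necessity is proved in $\Sp^G$ and in $\Mod_{\mathbf R}$; we do not obtain a criterion for an arbitrary algebra in an arbitrary $\M$.

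Sections \ref{sec:prelim} and \ref{sec:moore} contain the formal part of the argument, which adapts ideas of \cite{Bou,Man,BO}. Section \ref{sec:green} treats Green functors. Sufficiency uses the nilpotence form of Quillen's theorem on elementary abelian subgroups \cite{Carlson,MNN19}. Necessity uses the Segal conjecture \cite{Carlsson84}, through a computation modelled on those of \cite{Carlsson84,AGM}. The case of $\EM\underline{\F}_2$ for the group of order two goes back to Hu and Kriz \cite{HK}.

Section \ref{sec:noeth} treats Noetherian rings. Earlier results in this setting include Carlsson's comparison with adic completion \cite{Carlsson08}, descent for $h$-covers \cite{BS}, and the completeness theorem of Mao and Mondal \cite{MM} under a descendability hypothesis on $\pi_0$. To get uniform exponents we combine blow-ups, splitting over regular rings and Gabber's uniformization. This method comes from \cite{LT,Aoki,MMRS}; see also \cite{BDS}. Section \ref{sec:examples} gives examples.

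\section{Preliminaries}\label{sec:prelim}

We fix the framework in \ref{sub:framework} and recall the Adams tower in \ref{sub:adams}. In \ref{sub:complete} we compare the towers of different algebras.

\subsection{Categorical framework}\label{sub:framework}

\subsubsection{}
Throughout, $\M$ is a presentably symmetric monoidal stable $\infty$-category with an accessible $t$-structure. We write $P_n$ and $P^n$ for the truncations to degrees $\geq n$ and $\leq n$, and $\tau_n$ for the homotopy objects. We assume that $\one\in\M_{\geq0}$, that $\M_{\geq0}$ is closed under $\wedge$, and that $X\simeq\lim_nP^nX$ for all $X$. An object is \emph{connective} if it lies in $\M_{\geq0}$, and \emph{bounded below} if it lies in some $\M_{\geq k}$. We regard spectra as objects of $\M$ through the unit functor $\Sp\to\M$.

\begin{lemma}\label{lem:limit}
If $(Y_m)$ is a tower with $Y_m\in\M_{\geq k_m}$ and $k_m\to\infty$, then $\lim_mY_m=0$.
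\end{lemma}
\begin{proof}
We have $\lim_mY_m\simeq\lim_n\lim_mP^nY_m$, and $P^nY_m=0$ for large $m$.
\end{proof}

\subsection{Adams towers}\label{sub:adams}

\subsubsection{}
A \emph{pointed object} is an object $E$ with a map $e:\one\to E$. Let $\varepsilon:\overline E\to\one$ be the fiber of $e$, and put
\[D_E(X)=\lim_n\overline E^{\wedge n}\wedge X,\qquad X^\wedge_E=\cofib(D_E(X)\to X),\]
with transition maps $\varepsilon\wedge\mathrm{id}$. This agrees with the definition in \cite[\S6]{Man}. The functor $D_E$ is exact and commutes with smashing with dualizable objects. If $E\wedge X=0$, then $D_E(X)\simeq X$.

We call $Y$ a \emph{homotopy $E$-module} if $e\wedge Y$ has a retraction, or equivalently if $\varepsilon\wedge Y$ is null. We call $Y$ \emph{$E$-nilpotent} if $\varepsilon^{\wedge n}\wedge Y$ is null for some $n$. The $E$-nilpotent objects form a thick ideal on which $D_E$ vanishes. Such an object $Y$ is a retract of $\cofib(\varepsilon^{\wedge n})\wedge Y$, and so of a finite extension of objects of the form $E\wedge Y'$.

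\subsubsection{}\label{ssub:local}
A \emph{homotopy algebra} is a pointed object with a map $E\wedge E\to E$ for which $e$ is a two-sided unit up to homotopy. Every $E\wedge Y$ is then $E$-local, hence so is $X^\wedge_E$. Thus $E$ is convergent if and only if $E\wedge D_E(X)=0$ for all bounded below $X$. More generally, if every $M$-acyclic object is $E$-acyclic and $M\wedge D_E(X)=0$, then $X_M\simeq X_E\simeq X^\wedge_E$.

\subsubsection{}\label{ssub:basechange}
Let $S$ be a connective commutative algebra in $\M$. Then $\Mod_S(\M)$, with the $t$-structure detected in $\M$, satisfies our assumptions. For an $S$-module $Y$, the module $D_{S\wedge E}(Y)$ formed in $\Mod_S(\M)$ has underlying object $D_E(Y)$. In particular, if $E$ is convergent then $S\wedge E$ is convergent in $\Mod_S(\M)$.

\subsection{Complete objects}\label{sub:complete}

\begin{defin}
For a bounded below pointed object $E$, let $\Comp(E)$ be the class of bounded below $Y$ such that $D_E(Y\wedge X)=0$ for all bounded below $X$.
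\end{defin}

This class is thick, is stable under smashing with bounded below objects, and contains the bounded below $E$-nilpotent objects.

\begin{lemma}\label{lem:comp}
Let $E$, $F$ and $Y$ be bounded below, with $E$ and $F$ pointed.
\begin{enumerate}
\item If $\tau_iY\in\Comp(E)$ for all $i$, then $Y\in\Comp(E)$.
\item If $F\wedge Y\in\Comp(E)$, the projection $\lim_{m,n}\overline E^{\wedge n}\wedge\overline F^{\wedge m}\wedge Y\to D_E(Y)$ is an equivalence. If also $E\wedge Y\in\Comp(F)$, then $D_E(Y)\simeq D_F(Y)$.
\item If $Y\in\Comp(F)$ and $F\wedge Y\in\Comp(E)$, then $Y\in\Comp(E)$.
\item If $\tau_0\one\wedge Y$ or $\EM\Z\wedge Y$ lies in $\Comp(E)$, then so does $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each $P^mY$ lies in $\Comp(E)$. For bounded below $X$, Lemma \ref{lem:limit} therefore gives
\[D_E(Y\wedge X)\simeq\lim_mD_E(P_mY\wedge X)\simeq\lim_n\lim_m\overline E^{\wedge n}\wedge P_mY\wedge X=0 .\]
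(2) The transition maps of the tower $D_E(\overline F^{\wedge m}\wedge Y)$ have cofibers $D_E(F\wedge\overline F^{\wedge m}\wedge Y)=0$. The second assertion follows by symmetry.

(3) By (2), $D_E(Y\wedge X)\simeq D_F(Y\wedge X)=0$.

(4) For $F=\tau_0\one$ or $F=\EM\Z$ we have $\overline F\in\M_{\geq1}$. So $Y\in\Comp(F)$ by Lemma \ref{lem:limit}, and (3) applies.
\end{proof}

\subsubsection{}\label{ssub:sim}
For bounded below homotopy algebras, write $E\sim F$ if $E\in\Comp(F)$ and $F\in\Comp(E)$. Then $D_E\simeq D_F$ on bounded below objects, so $\Comp(E)=\Comp(F)$. Moreover $E$ and $F$ have the same bounded below acyclic objects. Indeed, if $Y$ is bounded below and $F\wedge Y=0$, then $E\wedge Y\simeq D_F(E\wedge Y)=0$. Note that $D_E(X)$ need not be bounded below, so this observation does not apply to it.

\begin{lemma}\label{lem:sim}
For a bounded below homotopy algebra $E$ we have $E\sim\tau_0\one\wedge E$. If $E$ and $F$ are connective homotopy algebras with $\tau_0E\simeq\tau_0F$ under $\one$, then $E\sim F$.
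\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem:comp}(4). For the second, the product of $F$ induces a unital action of $\tau_0F$ on $\tau_iF$ in the heart. The composite $E\wedge\tau_iF\to\tau_0E\otimes^\heartsuit\tau_iF\to\tau_iF$ makes $\tau_iF$ a homotopy $E$-module. Hence $F\in\Comp(E)$ by Lemma \ref{lem:comp}(1), and symmetrically $E\in\Comp(F)$.
\end{proof}

\section{Moore objects}\label{sec:moore}

In \ref{sub:type} we isolate the property that makes a nilpotent completion a formal completion. In \ref{sub:dimone} we treat the one-dimensional cases on which the later sections rest.

\subsection{Quotients and inversions}\label{sub:type}

We use two facts from \cite[\S\S3.2, 3.4]{Man}. The localization $X_{M(\uf)}$ is the formal completion $X^\wedge_{\uf}$. The object $\one[\cJ^{-1}]$ is a connective idempotent algebra, whose modules are the objects on which the elements of $\cJ$ act invertibly.

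\begin{defin}
Let $U$ be a bounded below idempotent algebra. A bounded below homotopy algebra $E$ is \emph{of type} $(\uf,U)$ if
\begin{itemize}
\item[(T1)] $E\wedge\overline U=0$ and $E\wedge\one[f_i^{-1}]=0$ for all $i$;
\item[(T2)] $M(\uf)\wedge U\in\Comp(E)$.
\end{itemize}
\end{defin}

Both conditions are invariant under $\sim$. An object killed by $C(f)$ is equivalent to its $f$-inversion, so (T1) implies, for every object $Y$,
\begin{equation}\label{eq:peel}
E\wedge M(\uf)\wedge U\wedge Y=0\quad\Longrightarrow\quad E\wedge Y=0 .
\end{equation}

\begin{prop}\label{prop:twist}
Let $F$ be of type $(\uf,U)$, let $E_1$ be a bounded below homotopy algebra, and let $E\sim E_1\wedge F$. Then $E$ satisfies \textup{(T1)}, and for bounded below $X$
\[M(\uf)\wedge U\wedge D_E(X)\simeq D_{E_1}(M(\uf)\wedge U\wedge X).\]
\end{prop}
\begin{proof}
Condition (T1) follows from \ref{ssub:sim}. Hence $D_E(\overline U\wedge X)\simeq\overline U\wedge X$, which is killed by $U$. The object $D_E(U\wedge X)$ is a limit of $U$-modules, so it is a $U$-module. Thus $U\wedge D_E(X)\simeq D_E(U\wedge X)$. Since $M(\uf)$ is dualizable, the left-hand side of the formula is $D_{E_1\wedge F}(Y)$, where $Y=M(\uf)\wedge U\wedge X$.

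Now $E_1\wedge F\wedge Y\in\Comp(E_1)$. Also $E_1\wedge Y\in\Comp(E_1\wedge F)$, by (T2) and Lemma \ref{lem:comp}(3). We conclude by Lemma \ref{lem:comp}(2).
\end{proof}

\begin{cor}\label{cor:type}
If $E$ is of type $(\uf,U)$ and $X$ is bounded below, then $M(\uf)\wedge U\wedge D_E(X)=0$ and $X_E\simeq X^\wedge_E\simeq(U\wedge X)^\wedge_{\uf}$.
\end{cor}
\begin{proof}
The vanishing is the case $E_1=\one$ of the proposition, and convergence follows by \eqref{eq:peel}. The map $U\wedge X\to(U\wedge X)^\wedge_E\simeq X^\wedge_E$ is an $M(\uf)$-equivalence by (T2). Its target is $E$-local, hence $M(\uf)$-local by \eqref{eq:peel}.
\end{proof}

\begin{lemma}\label{lem:quotient}
The algebra $F=\tau_0M(\uf)\wedge\one[\cJ^{-1}]$ is of type $(\uf,\one[\cJ^{-1}])$.
\end{lemma}
\begin{proof}
The quotient $Q=\tau_0M(\uf)$ of $\tau_0\one$ is a commutative algebra on which each $f_i$ acts by zero. This gives (T1). Every homotopy object of $M(\uf)$ has a finite filtration whose quotients are $Q$-modules \cite[proof of Theorem 2.2, Step 2]{BO}. So $M(\uf)\in\Comp(Q)$ by Lemma \ref{lem:comp}(1). As $Q\wedge M(\uf)\wedge\one[\cJ^{-1}]$ is an $F$-module, Lemma \ref{lem:comp}(3) gives (T2).
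\end{proof}

\subsection{Dimension one}\label{sub:dimone}

The next two lemmas are variants of results in \cite[\S6]{Bou}.

\begin{lemma}\label{lem:integers}
If $B$ satisfies Bousfield's condition, then $\Sph c(B)\wedge D_{\EM B}(X)=0$ for all bounded below $X\in\M$.
\end{lemma}
\begin{proof}
Put $c=c(B)$. We claim that $\EM B$ is of type $(n,\one)$ if $c=\Z/n$, and of type $(\emptyset,\Sph c)$ if $c\subseteq\Q$. Corollary \ref{cor:type} then applies. Condition (T1) is clear. By Lemma \ref{lem:comp}(4), condition (T2) holds if the spectrum $\EM c=\EM\Z\wedge\Sph c$ is $\EM B$-nilpotent.

If $c=\Z/n$, the inclusion $c\to B$ splits because $c$ is self-injective. If $c\subseteq\Q$, let $B'=B/\text{torsion}$. Bousfield's condition implies that $N=B'/c$ is torsion-free. The tensor square of the map $\Sigma^{-1}N\to c$ in $\mathscr D(c)$ thus lies in $\mathrm{Ext}^2_c(N\otimes N,c)=0$. So $c$ is a retract of an extension of two complexes of $B'$-modules.
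\end{proof}

\begin{lemma}\label{lem:dvr}
Let $V$ be a discrete valuation ring with uniformizer $t$, and let $B$ be a convergent bounded below homotopy algebra in $\mathscr D(V)$. If $t^n\cdot1\in t^{n+1}H_0B$, then $1\in tH_0B$ or $t^m\cdot1=0$ for some $m$.
\end{lemma}
\begin{proof}
Suppose that neither holds. With $k=V/t$, this means that $B\otimes k\neq0$ and $B[1/t]\neq0$. By hypothesis there is a $V$-linear endomorphism $y$ of $H_*B$ with $t^n=t^{n+1}y$. Hence $H_*B=t^nH_*B\oplus\ker(t^n)$, and $t$ is invertible on the first summand.

Put $X=V[1/t]/V$. Since $B$ is the sum of its shifted homology modules, $B\otimes X$ is $k$-nilpotent. Also $k$ is $B$-nilpotent, being a retract of $B\otimes k$. Lemma \ref{lem:comp}(2), Lemma \ref{lem:quotient} and Corollary \ref{cor:type} give
\[D_B(X)\simeq D_k(X)\simeq\fib(X\to X^\wedge_t),\qquad X^\wedge_t\simeq\Sigma\widehat V.\]
Thus $D_B(X)[1/t]\neq0$. So $B\otimes D_B(X)\neq0$, which contradicts convergence.
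\end{proof}

\section{Localization at Green functors}\label{sec:green}

After the recollections of \ref{sub:Gspectra} we prove Theorem \ref{thm:A} in \ref{sub:sufficiency}. In \ref{sub:segal} we compute one limit of free $G$-spectra, and in \ref{sub:necessity} we use it to prove Theorem \ref{thm:B}.

\subsection{Equivariant stable categories}\label{sub:Gspectra}

\subsubsection{}
The connective part of $\Sp^G$ is generated by the orbits $G/K_+$. For a family $\cF$ of subgroups we have the cofiber sequence $\rE\cF_+\to\Sph\to\tE\cF$. For normal $K$ we write $\cF[K]$ for the family of subgroups not containing $K$, and we put $\cP=\cP_G$. A spectrum $Y$ with $G$-action determines a free $G$-spectrum $\rE G_+\wedge Y$ and a cofree one $Y^h=\Hom(\rE G_+,Y)$. If $Y$ is a module over a ring $T$ with $G$-action, then $\rE G_+\wedge Y$ is a $T^h$-module.

\subsubsection{}\label{ssub:layers}
Let $\Gamma_K$ be the cofiber of $\rE\cF_+\to\rE\cF'_+$, for families differing by the conjugacy class of $K$. Every $\rE\cF_+$, and in particular $\Sph$, has a finite filtration whose quotients are the $\Gamma_K$, one for each conjugacy class in $\cF$. We have $\Gamma_e=\rE G_+$. If $K$ is normal, $\Gamma_K$ is a module over the idempotent algebra $\tE\cF[K]$. In general $\Gamma_K$ is induced from $N=N_G(K)$ \cite[Ch.~V]{LMS}, so it is a retract of $G/N_+\wedge\Gamma_K$.

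\subsubsection{}\label{ssub:sections}
There are symmetric monoidal equivalences
\[\Sp^L\simeq\Mod_{G/L_+}(\Sp^G),\qquad\Sp^{G/K}\simeq\Mod_{\tE\cF[K]}(\Sp^G)\quad(K\trianglelefteq G),\]
under which base change becomes restriction and $\Phi^K$ respectively; see \cite[\S\S5--6]{MNN17} and \cite[II.9]{LMS}. Here $G/L_+$ is a commutative algebra by self-duality. Hence \ref{ssub:basechange} applies to every subquotient $L/K$ of $G$. The rings attached to the $L/K$-spectrum $\Phi^KE$ are the $B_N$ with $K\leq N\leq L$. So both convergence and admissibility pass to subquotients.

\subsection{Admissibility implies convergence}\label{sub:sufficiency}

Fix $\phi:\Sp^G\to\M$ as in Theorem \ref{thm:A}; we omit it from the notation. Let $E_0$ be a connective homotopy commutative ring $G$-spectrum, let $\uB=\underline\pi_0E_0$, and write $D$ for the functor $D_{E_0}$ on $\M$. Call a subgroup $A\leq G$ \emph{inertial} at $p$ if there is an $A$-invariant ring homomorphism from $B_e$ to a field of characteristic $p$.

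\begin{lemma}\label{lem:inertial}
If $A$ is inertial at $p$, then $G/A_+\wedge\rE G_+/p\in\Comp(E_0)$. If all elementary abelian $p$-subgroups are inertial at $p$, then $\rE G_+/p\in\Comp(E_0)$.
\end{lemma}
\begin{proof}
Compose the homomorphism with a linear retraction of the field onto $\F_p$. This gives a map of pointed $A$-spectra $E_0\to(\EM\F_p)^h$. Put $Y=\rE G_+\wedge\EM\F_p$. Its restriction to $A$ is then a homotopy $E_0$-module. By the projection formula, so is the $G$-spectrum $G/A_+\wedge Y$. Lemma \ref{lem:comp}(4) gives the first claim.

By \cite[\S5]{MNN19}, a form of Carlson's theorem \cite{Carlson}, the ring $(\EM\F_p)^h$ lies in the thick ideal of $\Sp^G$ generated by the $G/A_+$ with $A$ an elementary abelian $p$-group. Since $Y$ is a retract of $(\EM\F_p)^h\wedge Y$, under the second hypothesis $Y$ is $E_0$-nilpotent. Apply Lemma \ref{lem:comp}(4) again.
\end{proof}

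\begin{lemma}\label{lem:free}
Let $X=\rE G_+\wedge Y$ with $Y\in\M$ bounded below. Suppose either that $|G|$ has two distinct prime factors, or that $G$ is a nontrivial $p$-group and $X/p\in\Comp(E_0)$. Then $\tE\cP\wedge D(X)=0$.
\end{lemma}
\begin{proof}
Let $u\in\pi_0^G\Sph$ be an integer combination of the classes $[G/N]$ with $N\neq G$. It acts by zero on $\tE\cP$. So it suffices to find such a $u$ acting invertibly on $D(X)$, that is, with $D(X/u)=0$.

In the first case the Sylow subgroups are proper and their indices have no common factor. We can therefore choose $u$ of underlying degree $1$, and then $X/u=0$.

In the second case take $u=[G/N]$ with $N$ of index $p$. Then $u=p$ in $\pi_0^G(\EM\Z)^h=\Z$, so $\EM\Z\wedge X/u\simeq\EM\Z\wedge X/p$. Lemma \ref{lem:comp}(4) shows that $X/u\in\Comp(E_0)$.
\end{proof}

\begin{prop}\label{prop:acyclic}
If $\uB$ is admissible, then $M(\uB)\wedge D(X)=0$ for every bounded below $X\in\M$.
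\end{prop}
\begin{proof}
We argue by induction on $|G|$, for all $\M$, $\phi$ and $E_0$ at once. For the trivial group use Lemmas \ref{lem:sim} and \ref{lem:integers}. Let $G\neq e$. For a proper subgroup $L$, apply the inductive hypothesis to $\Sp^L\to\Mod_{G/L_+}(\M)$ and the module $G/L_+\wedge X$. Since $G/L_+$ is dualizable, we get $S_L\wedge\Sph c(B_L)\wedge D(X)=0$. It remains to prove
\begin{equation}\label{eq:top}
\tE\cP\wedge\Sph c(B_G)\wedge D(X)=0 .
\end{equation}
By \ref{ssub:layers} we may assume that $X=\Gamma_K\wedge Y$ with $Y$ bounded below.

If $K$ is not normal, then $D(X)$ is a retract of $G/N_G(K)_+\wedge D(X)$, which is killed by $\tE\cP$. If $K\neq e$ is normal, then \eqref{eq:top} follows from the inductive hypothesis for $\Sp^{G/K}\to\Mod_{\tE\cF[K]}(\M)$. So let $K=e$. By Lemma \ref{lem:free} we may assume that $G$ is a $p$-group. There are three cases.

Suppose that $B_G\otimes\Z_{(p)}=0$. Then $c(B_G)=\Z/m$ with $m$ prime to $p$, and $\Sph c(B_G)\wedge D(X)\simeq D(X/m)$. Lemma \ref{lem:free} applies to $X/m$, on which $p$ is invertible.

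Suppose that $B_e/p=0$. Then $E_0\wedge\rE G_+/p=0$, so the fiber $X'$ of $X\to X[1/p]$ is $E_0$-acyclic. Thus $D(X')\simeq X'$, which is killed by $\tE\cP$. Lemma \ref{lem:free} applies to $X[1/p]$.

In the remaining case, (A2) says that all elementary abelian subgroups of $G$ are inertial at $p$. Then \eqref{eq:top} follows from Lemmas \ref{lem:inertial} and \ref{lem:free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $F$ be as in Lemma \ref{lem:quotient}. By Lemma \ref{lem:sim} we have $E\sim\EM\uB\wedge F$. Propositions \ref{prop:twist} and \ref{prop:acyclic} give $M\wedge D_E(X)=0$. By \ref{ssub:local} it remains to show that $M\wedge Y=0$ implies $E\wedge Y=0$.

By \eqref{eq:peel} we have $E\wedge S_L\wedge\Sph c(B_L)\wedge Y=0$ for all $L$. If $c(B_L)=\Z/n$, then $\EM\uB\wedge S_L[1/n]=0$. If $c(B_L)\subseteq\Q$, then $\EM\uB\wedge S_L/p=0$ for each prime $p$ invertible in $c(B_L)$. By \ref{ssub:sim} the same holds with $E$ in place of $\EM\uB$. In either case we conclude that $E\wedge S_L\wedge Y=0$.

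Finally, the fiber of $G/L_+\to S_L$ is built from orbits $G/N_+$ with $N<L$. Induction on $|L|$ gives $E\wedge G/L_+\wedge Y=0$, and we take $L=G$.
\end{proof}

\subsection{A limit of free spectra}\label{sub:segal}

Let $G$ be a nontrivial $p$-group, and let $Z\simeq(\Z/p)^r$ be the group of central elements of order dividing $p$. Every nontrivial normal subgroup of $G$ meets $Z$ nontrivially. Let $\xi$ be the orthogonal complement of the $Z$-fixed vectors in the regular representation. Then $\xi^N=0$ if and only if $Z\leq N$, so $S^{\infty\xi}=\tE\cF[Z]$. Define an exact functor on $\Sp^G$ by
\[\Theta(Y)=\Hom(S^{\infty\xi},Y^\wedge_p)=\lim_kS^{-k\xi}\wedge Y/p^k .\]
We use the Segal conjecture in the following form \cite{Carlsson84}: for every finite $p$-group, the map $\Sph\to\Sph^h$ is an equivalence after $p$-completion.

\begin{lemma}\label{lem:segal}
The spectrum $\Phi^G\Theta(\rE G_+)$ has nonzero homology both with $\F_p$ and with $\Q$ coefficients.
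\end{lemma}
\begin{proof}
The functor $\Theta$ commutes with smashing with finite $G$-spectra. By \ref{ssub:layers}, therefore, $\Phi^G\Theta(\Gamma_K)=0$ if $K$ is not normal. Let $\cF_0$ be the family of subgroups meeting $Z$ trivially. Its only normal member is $e$, so $\Phi^G\Theta(\rE G_+)\simeq\Phi^G\Theta(\rE\cF_{0+})$.

Let $\mathcal C$ be the set of subgroups of order $p$ in $Z$. Then
\[\rE\cF_{0+}\simeq\bigwedge_{C\in\mathcal C}\fib(\Sph\to\tE\cF[C]).\]
This has a finite filtration with quotients $\Sigma^{-|\sigma|}\tE\cF[\langle\sigma\rangle]$. Here $\sigma$ runs through the subsets of $\mathcal C$, and $\langle\sigma\rangle$ is the subgroup generated by $\sigma$.

Let $N\leq Z$. Under the embedding $\Sp^{G/N}\subseteq\Sp^G$ of \ref{ssub:sections}, the object $\Theta(\tE\cF[N])$ is $\Hom(S^{\infty\xi^N},\Sph^\wedge_p)$. If $N\neq Z$, then $S^{\infty\xi^N}$ is non-equivariantly contractible, so this object vanishes by the Segal conjecture for $G/N$. If $N=Z$, it is the $p$-complete $G/Z$-sphere. As the equivariant stable stems are finitely generated, this is $\Sph\wedge\Sph\Z_p$, and its geometric fixed points are $\Sph^\wedge_p$.

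So $\Phi^G\Theta(\rE G_+)$ has a finite filtration with one quotient $\Sigma^{-|\sigma|}\Sph^\wedge_p$ for each $\sigma$ generating $Z$. Put $\mu(N)=\sum_{\langle\sigma\rangle=N}(-1)^{|\sigma|}$. The Euler characteristic of the mod $p$ homology is $\mu(Z)$. The homotopy groups are finitely generated $\Z_p$-modules, and the alternating sum of their ranks is also $\mu(Z)$. We have $\mu(e)=1$, and $\sum_{N'\leq N}\mu(N')=0$ for $N\neq e$. Thus $\mu$ is the M\"obius function of the lattice of subspaces of $\F_p^r$, and $\mu(Z)=(-1)^rp^{r(r-1)/2}\neq0$.
\end{proof}

\subsection{Convergence implies admissibility}\label{sub:necessity}

Now let $\M=\Sp^G$, let $E$ be a convergent connective homotopy commutative ring, and let $\uB=\underline\pi_0E$. Put $E_0=\EM\uB$ and $D=D_{E_0}$. By Lemma \ref{lem:sim}, $D(X)$ is $E$-acyclic for all bounded below $X$.

\begin{prop}\label{prop:centre}
Suppose that $G$ is a nontrivial $p$-group, that $B_e/p\neq0$ and that $B_G\otimes\Z_{(p)}\neq0$. Then $Z$ is inertial at $p$.
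\end{prop}
\begin{proof}
Suppose not. Put $X_k=S^{-k\xi}\wedge\rE G_+/p^k$ for $k\geq1$, and $T=\lim_kD(X_k)$.

\emph{Step 1: $T$ is $E$-acyclic.} The trivial subgroup is inertial, so $G_+/p\in\Comp(E_0)$ by Lemma \ref{lem:inertial}. Choose a model of $\rE G$ with finite skeleta $\rE G^{(m)}$. Then $D$ kills $S^{-k\xi}\wedge\rE G^{(m)}_+/p^k$. Hence $D(X_k)\simeq D(X_k')$ for
\[X'_k=S^{-k\xi}\wedge(\rE G/\rE G^{(m_k)})/p^k ,\]
and we choose $m_k$ so large that $X'_k\in\M_{\geq k}$. The sum $X=\bigvee_kX'_k$ is connective. Lemma \ref{lem:limit} gives $\lim_jD(\bigvee_{k\geq j}X'_k)=0$, and so $D(X)\simeq\prod_kD(X_k)$. This product is therefore $E$-acyclic. So is $T$, which is the fiber of one of its endomorphisms.

\emph{Step 2: $T\simeq\Theta(\rE G_+)$.} Let $\overline B=B_e/p$ and let $Z\leq L\leq G$. The norm $b\mapsto\prod_{g\in L}gb$ induces an $L$-invariant ring homomorphism
\[\overline B\longrightarrow\overline B^L/(\text{transfers from proper subgroups}).\]
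Indeed, the cross terms in the norm of a sum are indexed by the nonempty proper subsets of $L$, and these have proper stabilizers. As $L$ is not inertial, the target is the zero ring. Hence $\Phi^L(\EM\overline B)^h=0$.

This holds for all $L\geq Z$, so $S^{\infty\xi}\wedge(\EM\overline B)^h=0$. By compactness of the unit, a power of the Euler class $a:S^{-\xi}\to\Sph$ vanishes in the ring $(\EM\overline B)^h$. Thus all its modules are $F$-nilpotent for the pointed object $F=\cofib(a)$. The spectrum $E_0\wedge\rE G_+/p$ is an extension of two such modules, given by the kernel and cokernel of $p$ on $B_e$. So $E_0\wedge\rE G_+/p^j\in\Comp(F)$ for all $j$. By Lemma \ref{lem:comp}(2), the projection
\[\lim_kD(S^{-k\xi}\wedge\rE G_+/p^j)\longrightarrow D_F(\rE G_+/p^j)=\lim_kS^{-k\xi}\wedge\rE G_+/p^j\]
is an equivalence. Now take the limit over $j$.

\emph{Step 3.} We have shown that $\Phi^GE\wedge\Phi^G\Theta(\rE G_+)=0$. Since $B_G\otimes\Z_{(p)}$ is a nonzero ring, $H_0(\Phi^GE;\kappa)=B_G\otimes\kappa$ is nonzero for $\kappa=\F_p$ or for $\kappa=\Q$. By the K\"unneth formula this contradicts Lemma \ref{lem:segal}.
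\end{proof}

\begin{cor}\label{cor:elementary}
Under the same hypotheses, $B_N/p\neq0$ for every proper subgroup $N<G$, and every elementary abelian subgroup of $G$ is inertial at $p$.
\end{cor}
\begin{proof}
We prove the first claim by induction on $|G|$, using \ref{ssub:sections}. We may assume $N\neq e$. Choose a maximal subgroup $N'\geq N$. It is normal and nontrivial, so it contains a subgroup $C\leq Z$ of order $p$. By Proposition \ref{prop:centre} there is a $C$-invariant homomorphism $B_e\to\kappa$ to a field of characteristic $p$. Its composite with the restriction $\uB(G/C)\to B_e$ kills transfers, so $B_C/p\neq0$. The inductive hypothesis for $G/C$ now gives $B_{N'}/p\neq0$. If $N\neq N'$, the inductive hypothesis for $N'$ gives $B_N/p\neq0$.

In particular, every nontrivial elementary abelian $A\leq G$ has $B_A\otimes\Z_{(p)}\neq0$. Proposition \ref{prop:centre}, applied to the restriction of $E$ to $A$, shows that $A$ is inertial.
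\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Sufficiency is Theorem \ref{thm:A} with $\phi$ the identity. Conversely, let $E$ be convergent. By \ref{ssub:basechange} and \ref{ssub:sections}, the algebra $\EM\Z_{(p)}\wedge\Phi^KE$ is convergent in $\mathscr D(\Z_{(p)})$. If $p$ is invertible in $B_K/\text{torsion}$, then $p^n\in p^{n+1}(B_K\otimes\Z_{(p)})$ for some $n$. If moreover $B_K$ has characteristic $0$, Lemma \ref{lem:dvr} shows that $B_K/p=0$. This proves (A1). Condition (A2) is trivial for $K=L$. Otherwise it is Corollary \ref{cor:elementary} for the $L/K$-spectrum $\Phi^KE$.
\end{proof}

\section{Localization at algebras over Noetherian rings}\label{sec:noeth}

In \ref{sub:valuations} we study homology classes that vanish over valuation rings, and in \ref{sub:proofC} we deduce Theorem \ref{thm:C}. Tensor products of complexes are derived. For a complex $B$ over a Noetherian ring $R$ we put $\supp B=\{\mathfrak p:B\otimes k(\mathfrak p)\neq0\}$. A complex with empty support is zero \cite[\S2]{Nee}.

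\subsection{Classes vanishing over valuation rings}\label{sub:valuations}

For a perfect complex $P$ and an $R$-algebra $T$, we say that $x\in H_0P$ \emph{vanishes over} $T$ if its image in $H_0(P\otimes T)$ is zero. We will use the following remark twice. If $x$ vanishes on each of $n$ affine opens covering a Noetherian $R$-scheme $Y$, then $x^{\otimes n}$ vanishes over $R\Gamma(Y,\mathcal O_Y)$. Indeed, $x$ lifts to cohomology with supports in each of the complements, and these have empty intersection.

\begin{lemma}\label{lem:blowup}
Let $R$ be a Noetherian local domain that is not a field. Suppose that $x\in H_0P$ vanishes over every discrete valuation ring of $\mathrm{Frac}(R)$ dominating $R$. Then:
\begin{enumerate}
\item $x$ vanishes over every valuation ring with a map from $R$;
\item if $R$ is regular of dimension $\leq d$, then $x^{\otimes d}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
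Recall that a Noetherian local domain which is not a field is dominated by a discrete valuation ring of its fraction field. Take $P$ to be a complex of finite free modules. Represent $x$ by a cycle $z$, and let $\partial:P_1\to P_0$ have rank $s$. Over $\mathrm{Frac}(R)$ the vector $z$ lies in the image of $\partial$, so we may assume $s>0$. Let $\mathfrak a\subseteq\mathfrak b$ be the ideals of $s\times s$ minors of $\partial$ and of $(\partial\mid z)$. Let $Y$ be the blow-up of $\mathfrak b$.

By Cramer's rule, $x$ vanishes over the chart $R[\mathfrak b/\Delta]$ for every nonzero $s\times s$ minor $\Delta$ of $\partial$. These charts cover $Y$. Otherwise they miss a closed point $y$. A discrete valuation ring $V$ of $\mathrm{Frac}(R)$ dominating $\mathcal O_{Y,y}$ then dominates $R$ and has $\mathfrak aV\neq\mathfrak bV$. This is impossible, since $z$ is a boundary over $V$. By quasi-coherence, $x$ vanishes on every affine open of $Y$.

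(1) The map $Y\to\Spec R$ is proper and surjective. So any map from the spectrum of a valuation ring to $\Spec R$ lifts to $Y$ after a faithfully flat extension of valuation rings. The lift factors through an affine open.

(2) The graded ring $\bigoplus_n\mathfrak b^n/\mathfrak m\mathfrak b^n$ has dimension at most $d$. Lifting a homogeneous system of parameters gives at most $d$ affine opens that cover the closed fiber, and hence $Y$. So $x^{\otimes d}$ vanishes over $R\Gamma(Y,\mathcal O_Y)$. For a proper surjection onto a regular affine scheme, the map $R\to R\Gamma(Y,\mathcal O_Y)$ has a retraction in $\mathscr D(R)$ \cite{Bha}. Hence $x^{\otimes d}=0$.
\end{proof}

\subsection{The valuative criterion}\label{sub:proofC}

From now on $R$ is quasi-excellent of finite dimension $\delta$.

\subsubsection{}\label{ssub:UW}
Let $R\to[\one,\one]$ be a ring homomorphism. By Kronecker's theorem, every closed subset $Z\subseteq\Spec R$ is the zero set of $\delta+1$ elements $b_0,\dots,b_\delta$. The usual \v Cech construction \cite{GM} gives an idempotent algebra $U_Z$ with
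\[\overline U_Z=\bigwedge_{i=0}^\delta\fib(\one\to\one[b_i^{-1}])\in\M_{\geq-\delta-1}.\]
It depends only on $Z$, and $Z\subseteq Z'$ gives a map $U_Z\to U_{Z'}$. For a set $W$ stable under generization we write $U_W$ for the filtered colimit of the $U_Z$ over the closed sets $Z$ disjoint from $W$. This is a bounded below idempotent algebra. Its formation commutes with symmetric monoidal functors that preserve colimits.

\begin{prop}\label{prop:noeth}
Let $B$ be a homotopy algebra in $\mathscr D(R)$ satisfying \textup{(V)}. Let $\uf$ generate $I=\ker(R\to H_0B)$, and let $W$ be the set of generizations of points of $\supp B$. Then $B[f_i^{-1}]=0$ and $B\otimes\overline U_W=0$, and the complex $M(\uf)\otimes U_W$ is $B$-nilpotent.
\end{prop}
\begin{proof}
The first vanishing is clear. The second holds because $B\otimes\overline U_Z$ has support $Z\cap\supp B$. Note that every prime $\mathfrak p$ minimal over $I$ lies in $\supp B$, since $B_{\mathfrak p}$ is nonzero and has support contained in $\{\mathfrak p\}$.

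By Gabber's weak local uniformization \cite[Exp.~VII, Th.~1.1]{ILO}, the quasi-excellent ring $R/I$ has a finite type $h$-cover $R/I\to R'$ with $R'$ regular. An $h$-cover of Noetherian rings is descendable \cite[Prop.~11.25]{BS}, meaning that $R/I$ lies in the thick ideal generated by $R'$. The Koszul complex $M(\uf)$ is a finite extension of shifted $R/I$-modules. It therefore suffices to show that $T=U_W\otimes R'$ is $B$-nilpotent. Fix $d\geq\max(1,\dim R')$ and put $N=d(\delta+1)$.

Let $P\to\overline B$ be a map from a perfect complex, and let $x\in H_0(P^\vee)$ be the class of $P\to\overline B\to R$. It maps to zero in $H_0(P^\vee\otimes B)$.

\emph{Step 1: if $\mathfrak q\in\supp B$, then $x$ vanishes over every valuation ring with a map from $(R/I)_{\mathfrak q}$.} Such a map factors through $R_0=(R/\mathfrak p)_{\mathfrak q}$ for some $\mathfrak p\subseteq\mathfrak q$ minimal over $I$. If $R_0$ is a field, then $R_0\to B\otimes R_0$ has a retraction, so $x$ vanishes over $R_0$.

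Otherwise let $V$ be a discrete valuation ring of $\mathrm{Frac}(R_0)$ dominating $R_0$. Both points of $\Spec V$ map to $\supp B$, so (V) gives $t^n\cdot1\notin t^{n+1}B_V$ for all $n$. Thus every cyclic $V$-module $C$ injects into $H_0(B\otimes C)$. Since $P^\vee\otimes V$ is a sum of shifted cyclic modules, $x$ vanishes over $V$. Now apply Lemma \ref{lem:blowup}(1).

\emph{Step 2: $x^{\otimes N}$ vanishes over $T$.} By Step 1 and Lemma \ref{lem:blowup}(2), the class $x^{\otimes d}$ vanishes over $R'_{\mathfrak r}$ for every prime $\mathfrak r$ lying over $W$. Its support in $\Spec R'$ is closed, and the finitely many generic points of this support map outside $W$. So the closure $Z$ of its image is disjoint from $W$. With $b_0,\dots,b_\delta$ defining $Z$, the class $x^{\otimes d}$ vanishes over each $R'[b_i^{-1}]$. Hence $x^{\otimes N}$ vanishes over $U_Z\otimes R'$, and so over $T$.

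\emph{Step 3.} Write $\overline B$ as a filtered colimit of perfect complexes $P$. By Step 2, each map $P^{\otimes N}\otimes T\to T$ is null. Hence $\varepsilon^{\otimes N}\otimes T\otimes Y$ is zero on homology for all $Y\in\mathscr D(R)$. So $\varepsilon^{\otimes mN}\otimes T$ is a composite of $m$ maps in $\mathscr D(R')$ that are zero on homology.

Every complex is an extension of two complexes with zero differential, formed by its cycles and its boundaries. As $R'$ has global dimension at most $d$, every complex over $R'$ is thus an iterated extension of $2d+2$ complexes of projectives with zero differential. A map out of such a complex of projectives is null if it is zero on homology. By induction on the length of the extension, our composite is null for $m=2d+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The space of maps from $\one$ to $\tau_0\one$ is discrete. Hence the homomorphism $R\to[\one,\tau_0\one]$ induces a symmetric monoidal functor $\psi:\mathscr D(R)\to\Mod_{\tau_0\one}(\M)$ preserving colimits and connective objects. In (1) we have $\tau_0\psi(B)=\tau_0\one\otimes_RB$, and in (2) the functor $\psi$ is the identity. In both cases $E\sim\psi(B)$ by Lemma \ref{lem:sim}.

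Assume (V), and apply $\psi$ to Proposition \ref{prop:noeth}. We find that $\psi(B)$ satisfies (T1) for $(\uf,U_W)$. We also find that $\tau_0\one\wedge M(\uf)\wedge U_W$ is a retract of a finite extension of homotopy $\psi(B)$-modules. Lemma \ref{lem:comp}(4) then gives (T2). So $E$ is of type $(\uf,U_W)$, and Corollary \ref{cor:type} gives convergence and the formula for $X_E$.

Conversely, let $E$ be convergent in $\Mod_{\mathbf R}$, and let $R\to V$ be a map to a discrete valuation ring. By \ref{ssub:basechange} the algebra $B\otimes_RV$ is convergent in $\mathscr D(V)$. Lemma \ref{lem:dvr} gives (V).
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Admissible Green functors}
If each $N_G(K)/K$ acts trivially on $B_K$, then (A2) is automatic. This applies to all localized quotients of the Burnside functor, for which only (A1) has to be checked.

Every Tambara functor whose values are finitely generated abelian groups is admissible. Finite generation gives (A1), and shows that $B_L\otimes\Z_{(p)}\neq0$ implies $B_L/p\neq0$. The norm is an $L/K$-invariant ring homomorphism $B_K\to B_L$, which gives (A2).

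For a Galois extension of fields $k'/k$ with group $G$, Heller and Ormsby \cite{HO} construct a functor $\phi:\Sp^G\to\mathscr{SH}(k)$ as in Theorem \ref{thm:A}, sending $G/L_+$ to $\Spec(k'^L)_+$. So every admissible Green functor also yields convergent motivic ring spectra.

\subsection{Two isotropy types}\label{ex:nonnormal}
Let $K<G$ be a proper subgroup and let $E=S_K\times\tE\cP$. Then $B_G=\Z$, the ring $B_K$ consists of the integer-valued functions on $N_G(K)/K$, and $B_L=0$ for all other conjugacy classes. By Theorem \ref{thm:B}, $E$ fails to be convergent exactly when $K$ is normal of prime power index. In particular, and unlike in $\Sp$, a connective ring with finitely generated $\underline\pi_0$ need not be convergent.

Now let $G$ be a $p$-group and $K$ a non-normal subgroup, so that $E$ is convergent. Its localization on bounded below objects is not of the form $(U\wedge X)_F$, with $U$ a finite localization of $\Sph$ and $F$ a finite $G$-spectrum. Indeed, by Smith theory the set of $L$ for which $\Phi^LF$ has nonzero mod $p$ homology is closed under passing to subgroups. The corresponding set for $U$ is closed under passing to overgroups. A localization of that form which is nonzero on $S_L/p$ for $L=K$ and $L=G$ is therefore nonzero on it for $L=N_G(K)$. But this last object is $E$-acyclic.

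\subsection{Commutative algebras}
Flat algebras satisfy (V) by going down, and integral algebras satisfy it by going up. The lifting form of (V) shows that it is stable under tensor products of commutative algebras. So Theorem \ref{thm:C} applies to any tensor product of a flat and an integral $R$-algebra, with no finiteness assumption on either factor.

Convergence is not determined by the support. Let $\Spec R$ be an affine irreducible complex curve with one node, and let $\Spec B$ be its normalization with one of the two points over the node removed. Then $\Spec B\to\Spec R$ is bijective, but the local ring of the removed point violates (V). Hence $B$ is not convergent in $\mathscr D(R)$.

\end{document}
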